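\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Uniform multi-commodity flow-cut gaps for directed graphs\\ from a single separator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salmasi, Sidiropoulos and Sridhar \cite{SSS} proved that the uniform multi-commodity flow-cut gap is bounded by a constant on directed series-parallel graphs and on directed graphs of bounded pathwidth. Their proof builds a Lipschitz random quasipartition, by a different method for each family.

We give one short, elementary proof for both families. It cuts one ball around each vertex of a single balanced separator, and it uses no recursion, embedding or low-diameter decomposition. It bounds the gap by $8k+12$ on every directed graph of treewidth $k$. Small changes to the argument give $O(\log k)$ for treewidth $k$, and $O(1)$ for directed planar graphs.
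\end{abstract}

\section{Introduction}

A flow-cut gap measures how far the max-flow/min-cut theorem is from holding when many commodities share a network. Constant bounds on the gap are often obtained by breaking the whole graph into pieces of small diameter, which is hard to do in directed graphs. We show that for uniform demands this step can be left out.

\subsection{Multi-commodity flow-cut gaps}

Let $G=(V,E)$ be a directed graph on $n\ge 2$ vertices, with capacities $c\colon E\to\mathbb{R}_{\ge0}$ and a non-negative demand for each ordered pair of distinct vertices. The demands are \emph{uniform} if they all equal $1$. Let $\lambda$ be the largest number such that $\lambda$ times every demand can be routed simultaneously within the capacities.

A \emph{cut} is a set $F\subseteq E$. It \emph{separates} $(u,v)$ if $G-F$ has no path from $u$ to $v$. Let $D(F)$ be the total demand that $F$ separates. If $D(F)>0$, the \emph{sparsity} of $F$ is $c(F)/D(F)$, and we write $\phi$ for the minimum sparsity. We always have $\lambda\le\phi$. The \emph{flow-cut gap} is at most $\gamma$ if $\phi\le\gamma\lambda$ in every instance under consideration. As in \cite{SSS}, terms such as treewidth, pathwidth, series-parallel, planar, tree and cycle refer to the underlying undirected graph.

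Leighton and Rao \cite{LR} bounded the uniform gap by $O(\log n)$, in both undirected and directed graphs. In undirected graphs the bound improves to $O(1)$ when a fixed minor is excluded \cite{KPR}, and to $O(\log k)$ for treewidth $k$ \cite{Rab,CKS}. In directed graphs with arbitrary demands the gap can be $\tilde\Omega(n^{1/7})$ \cite{CK}. It is $O(\log^3 n)$ for planar graphs \cite{KS}, and $O(k\log n)$ for treewidth $k$ \cite{MSS,AF}.

The main theorem of Salmasi, Sidiropoulos and Sridhar \cite[Theorem 1.1]{SSS} states that the uniform gap is $O(1)$ on directed series-parallel graphs and on directed graphs of bounded pathwidth. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Every directed graph of treewidth at most $k$ has uniform flow-cut gap at most $8k+12$. In particular, the gap is at most $28$ for series-parallel graphs, and at most $8k+12$ for graphs of pathwidth $k$.
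\end{theorem}

Changing one lemma of the proof gives two further bounds. To our knowledge, no bound independent of $n$ was previously known for treewidth $3$ or for planar graphs.

\begin{theorem}\label{thm:ext}
The uniform flow-cut gap is $O(\log k)$ on directed graphs of treewidth $k\ge2$, and $O(1)$ on directed planar graphs.
\end{theorem}

For completeness we also give a short proof of the other flow-cut result of that paper \cite[Theorem 1.2]{SSS}.

\begin{theorem}\label{thm:cycle}
With arbitrary demands, the flow-cut gap is $1$ on directed trees and at most $24$ on directed cycles.
\end{theorem}

\subsection{Cut problems in directed graphs}

The Uniform Directed Sparsest Cut problem asks for a cut of minimum sparsity under uniform demands. Our proof is constructive, and so it also recovers \cite[Theorem 1.3]{SSS}.

\begin{theorem}\label{thm:alg}
On directed graphs of treewidth $k\ge2$, Uniform Directed Sparsest Cut has an $O(k\log k)$-approximation algorithm. Its running time is bounded by a polynomial that does not depend on $k$.
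\end{theorem}

\subsection{Quasipartitions and separators}

\paragraph{Earlier proofs.}
The proof in \cite{SSS} constructs a \emph{Lipschitz random quasipartition}: a cheap random cut after which each vertex can reach only nearby vertices. For treewidth $2$, this takes an embedding into trees of hexagons, a reduction to slack and tight paths, and cuts that are propagated recursively from complementary paths. For pathwidth $k$, it takes an embedding into paths of cliques, $O(k^2)$ rounds of cutting and an induction on three parameters, and it gives the bound $2^{O(k^2)}$.

An and Filtser \cite{AF} recently constructed directed low-diameter decompositions with loss $O(k)$ for pathwidth $k$. These can replace quasipartitions in the argument for the uniform gap. Their construction uses a three-stage carving procedure inside a recursion on the pathwidth. It does not give a constant for series-parallel graphs, whose pathwidth is unbounded.

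\paragraph{Our approach.}
Let $r$ be the least radius at which some vertex has more than half of the vertices in its out-ball and more than half in its in-ball. Below radius $r$, every vertex has a small ball in one of the two directions. Cutting these small balls around the vertices of one balanced separator already separates $n^2/4$ pairs, whatever the diameters of the pieces are. Above radius $r$, we cut around the vertex that attains $r$. One of these cuts is sparse.

The ingredients are known. The closest construction is that of M\'emoli, Sidiropoulos and Sridhar \cite{MSS}, who cut balls around a balanced separator and then recurse, losing a factor of $\log n$. The treatment of radii above $r$ is due to Leighton and Rao \cite{LR}. Classifying vertices by which of their two balls is small is standard in directed decompositions; see \cite{BNW}. Our observation is that with this choice of $r$ the first separator suffices. For undirected graphs, separator arguments for the uniform gap appear in \cite{Rab,CKS}.

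\paragraph{Limitations.}
We bypass the quasipartition and embedding theorems of \cite{SSS} and do not reprove them. In particular, our argument says nothing about Directed Multicut.

\subsection{Organization}

Sections \ref{sec:prelim} and \ref{sec:main} contain the whole proof of Theorem \ref{thm:main}, which uses no outside result except LP duality. Theorems \ref{thm:ext}, \ref{thm:cycle} and \ref{thm:alg} are proved in Sections \ref{sec:ext}, \ref{sec:cycle} and \ref{sec:alg}.

\section{Notation and preliminaries}\label{sec:prelim}

Demands are uniform except in Section \ref{sec:cycle}. We assume that $G$ is strongly connected, since otherwise $\phi=\lambda=0$.

\paragraph{Lengths.}
By LP duality there are edge lengths $\ell\colon E\to\mathbb{R}_{\ge0}$, with shortest-path distances $d$ that are not all zero, such that
\begin{equation}\label{eq:dual}
\lambda=\frac{W}{\sum_{u,v}d(u,v)},\qquad\text{where } W=\sum_{e\in E}c(e)\ell(e).
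\end{equation}

\paragraph{Balls.}
For $s\in V$ and $t\ge0$, let
\[
B^+(s,t)=\{v: d(s,v)\le t\},\qquad B^-(s,t)=\{v: d(v,s)\le t\}.
\]
Their \emph{boundaries} are the set $\partial^+(s,t)$ of edges leaving $B^+(s,t)$ and the set $\partial^-(s,t)$ of edges entering $B^-(s,t)$. Once the boundary of a ball is deleted, every strongly connected component that meets the ball lies inside it.

An edge $(u,v)$ belongs to $\partial^+(s,t)$ exactly when $d(s,u)\le t<d(s,v)$. These values of $t$ form an interval of length at most $\ell(u,v)$. The case of $\partial^-$ is symmetric, so
\begin{equation}\label{eq:sweep}
\int_0^\infty c(\partial^{+}(s,t))\,dt\le W
\qquad\text{and}\qquad
\int_0^\infty c(\partial^{-}(s,t))\,dt\le W .
\end{equation}

\paragraph{Separators.}
A set of vertices is \emph{heavy} if it has more than $n/2$ elements, and \emph{light} otherwise. A set $S\subseteq V$ is a \emph{balanced separator} if every weakly connected component of $G-S$ is light. We recall a standard fact with its proof.

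\begin{lemma}[\cite{RS}]\label{lem:bag}
In any tree decomposition of $G$, some bag is a balanced separator.
\end{lemma}

\begin{proof}
Suppose that for each node $a$ of the tree $T$, deleting the bag of $a$ leaves a heavy component $C_a$. The bags that meet $C_a$ lie in a single component of $T-a$. Let $a$ point to its neighbor in that component. Since $T$ has fewer edges than nodes, two nodes $a$ and $b$ point to each other. Then $C_a$ and $C_b$ appear only on opposite sides of the edge $ab$, so they are disjoint. This is impossible for heavy sets.
\end{proof}

\section{Sparse cuts in directed graphs of bounded treewidth}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. We first describe a list of cuts, and then analyze it.

\subsection{Algorithm}

\begin{description}
\item[Input:] The graph $G$, the capacities $c$, the lengths $\ell$, and a balanced separator $S$.
\item[Output:] The sparsest of the cuts listed in Steps 3 and 4.
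\item[Step 1.] Let $r\ge0$ be the least radius such that, for some vertex $x$, both $B^+(x,r)$ and $B^-(x,r)$ are heavy. Fix such an $x$.
\item[Step 2.] Give each vertex $v$ a sign $\sigma(v)\in\{+,-\}$ such that $B^{\sigma(v)}(v,t)$ is light for all $t\in[0,r)$.
\item[Step 3.] For $t\in[0,r)$, list the cut $F_t=\bigcup_{s\in S}\partial^{\sigma(s)}(s,t)$.
\item[Step 4.] For $t\ge r$, list the cuts $\partial^+(x,t)$ and $\partial^-(x,t)$.
\end{description}

The signs in Step 2 exist. Otherwise some $B^+(v,t_1)$ and $B^-(v,t_2)$ would be heavy with $t_1,t_2<r$, and the radius $\max\{t_1,t_2\}$ would contradict the choice of $r$.

\subsection{Analysis}

We apply the inequality $c(F)\ge\phi D(F)$ first to the cuts of Step 3, and then to those of Step 4.

\begin{lemma}\label{lem:small}
$\phi n^2r\le 4|S|\,W$.
\end{lemma}

\begin{proof}
Let $t\in[0,r)$. A strongly connected component of $G-F_t$ that avoids $S$ is light, because $S$ is a balanced separator. One that contains some $s\in S$ is also light, because it lies in $B^{\sigma(s)}(s,t)$.

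So at least $n^2/2$ ordered pairs $(u,v)$ have $u$ and $v$ in different strongly connected components. For each of them, $F_t$ separates $(u,v)$ or $(v,u)$. Hence $D(F_t)\ge n^2/4$, and by \eqref{eq:sweep},
\[
r\cdot\frac{\phi n^2}{4}\le\int_0^r c(F_t)\,dt\le |S|\,W.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
$\phi\sum_{u,v}d(u,v)\le 2\phi n^2r+4W$.
\end{lemma}

\begin{proof}
For $t\ge r$ the ball $B^+(x,t)$ is heavy, and its boundary separates every pair $(u,v)$ with $u$ inside and $v$ outside. By \eqref{eq:sweep},
\[
W\ge\int_r^\infty \phi\cdot\frac n2\cdot|\{v: d(x,v)>t\}|\,dt\ge\frac{\phi n}{2}\sum_v\bigl(d(x,v)-r\bigr).
\]
That is, $\phi n\sum_v d(x,v)\le\phi n^2r+2W$. The in-balls give the same bound for $\phi n\sum_u d(u,x)$. Add the two bounds and use $d(u,v)\le d(u,x)+d(x,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:small} and \ref{lem:large} give $\phi\sum_{u,v}d(u,v)\le(8|S|+4)W$. By \eqref{eq:dual}, this means $\phi\le(8|S|+4)\lambda$. By Lemma \ref{lem:bag} we can take $|S|\le k+1$. Finally, series-parallel graphs have treewidth at most $2$, and treewidth is at most pathwidth.
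\end{proof}

\section{Two extensions}\label{sec:ext}

In this section we prove Theorem \ref{thm:ext}. We keep $r$, $x$ and $\sigma$. Lemma \ref{lem:large} holds in every graph, so only Lemma \ref{lem:small} has to be replaced. Call a cut $F$ \emph{balanced} if all strongly connected components of $G-F$ are light. By the count in the proof of Lemma \ref{lem:small}, every balanced cut satisfies $c(F)\ge\phi n^2/4$.

\subsection{Logarithmic dependence on the treewidth}

We use the random ordering of Calinescu, Karloff and Rabani \cite{CKR}, which Li \cite{Li} has applied to directed balls. Let $H_m=\sum_{j=1}^m 1/j$.

\begin{lemma}\label{lem:log}
If $S$ is a balanced separator, then $\phi n^2r\le 8H_{|S|}W$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be the vertices of $S$ with sign $+$, in uniformly random order. For $t\in[0,r)$, let $U_i=\bigcup_{j\le i}B^+(s_j,t)$, and let $F^+_t$ consist of the edges that leave some $U_i$. Define $F_t^-$ in the same way from the vertices of $S$ with sign $-$, using in-balls and entering edges.

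The cut $F_t^+\cup F_t^-$ is balanced. Indeed, suppose that a strongly connected component $K$ of the remaining graph contains some $s_j$, and let $i$ be least such that $K$ meets $U_i$. No remaining edge leaves $U_i$, so $K\subseteq U_i\setminus U_{i-1}\subseteq B^+(s_i,t)$, and $K$ is light. The sign $-$ is symmetric, and components that avoid $S$ are light.

Fix an edge $(u,v)$, and let $a_1,\dots,a_m$ be a fixed ordering of the vertices of $S$ with sign $+$ by non-decreasing distance to $u$. Suppose that $(u,v)\in F_t^+$, and let $B^+(a_j,t)$ be the first ball in the random order that contains $u$. This ball misses $v$, so $d(a_j,u)\le t<d(a_j,v)$. Also $a_j$ precedes $a_1,\dots,a_{j-1}$, since their balls contain $u$ too. For a given $j$, this last event has probability $1/j$. Summing over $j$ gives
\[
\int_0^r\Pr[(u,v)\in F_t^+]\,dt\le H_m\,\ell(u,v).
\]
The same argument applies to $F_t^-$. Therefore $r\phi n^2/4\le\int_0^r\mathbb{E}[c(F_t^+\cup F_t^-)]\,dt\le 2H_{|S|}W$.
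\end{proof}

\subsection{Directed planar graphs}

We use Thorup's form \cite{Tho} of the Lipton--Tarjan separator lemma: for every rooted spanning tree of a connected planar graph, there are three tree paths starting at the root whose vertices form a balanced separator. It was applied to directed cuts in \cite{KS}. Covering a path by an out-ball and an in-ball, as we do below, is also the basic step of \cite{AF}.

\begin{lemma}\label{lem:planar}
If $G$ is planar, then $\phi n^2r\le152\,W$.
\end{lemma}

\begin{proof}
Assume $r>0$, and apply the separator lemma to a tree of shortest paths from $x$. On each of the three paths, group the vertices whose distance from $x$ lies in $[0,r/2]$, in $(r/2,r]$, and in $(r,3r/2]$. This gives at most nine directed subpaths, each of length at most $r/2$. From each subpath take the first vertex with sign $+$ and the last vertex with sign $-$, where these exist. Let $S$ be the set of chosen vertices, so $|S|\le18$.

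Let $t\in[r/2,r)$. Each vertex of a subpath lies in the light ball $B^{\sigma(s)}(s,t)$, where $s$ is the chosen vertex of the same sign on that subpath. We claim that
\[
F'_t=\partial^+(x,t+r/2)\cup\bigcup_{s\in S}\partial^{\sigma(s)}(s,t)
\]
is balanced. Suppose that $G-F'_t$ has a heavy strongly connected component $K$. Then $K$ meets the heavy ball $B^+(x,t+r/2)$, and so it lies inside that ball. It also meets one of the three paths, and hence one of the subpaths. Thus $K$ meets a light ball whose boundary was deleted, which is a contradiction.

Integrating over $t\in[r/2,r)$ and using \eqref{eq:sweep}, we get $(r/2)\cdot\phi n^2/4\le19W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Combine \eqref{eq:dual} and Lemma \ref{lem:large} with Lemmas \ref{lem:bag} and \ref{lem:log}, or with Lemma \ref{lem:planar}. The gap is at most $16H_{k+1}+4$ for treewidth $k$, and at most $308$ for planar graphs.
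\end{proof}

\section{Arbitrary demands on directed trees and cycles}\label{sec:cycle}

The argument for trees is that of \cite{SSS}. For cycles we keep their periodic cuts, and replace their case analysis by a separator of three vertices.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Add any missing reverse edges with capacity $0$. This changes neither $\phi$ nor $\lambda$. Formula \eqref{eq:dual} now holds with each $d(u,v)$ multiplied by the demand of $(u,v)$. Suppose that a random cut $F$ contains each edge $e$ with probability at most $\alpha\ell(e)$, and separates each pair $(u,v)$ with probability at least $\beta d(u,v)$. Taking expectations in $c(F)\ge\phi D(F)$ gives $\phi\le(\alpha/\beta)\lambda$.

In a tree, delete one edge, chosen with probability proportional to its length. Then $\alpha=\beta$.

A cycle consists of a clockwise circuit and a counter-clockwise circuit. Scale $\ell$ so that the shorter one has length $4$. Then all distances are at most $4$. Let $S$ consist of a vertex $s_0$ and, on each circuit, the first vertex reached from $s_0$ after at least half of the circuit's length. A path that avoids $S$ has at most half the length of its circuit.

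Pick $\theta\in(0,1)$ uniformly. From each $s\in S$, go around each circuit once forwards and once backwards, marking the points reached after distance $\theta,\theta+1,\theta+2,\dots$. Almost surely no vertex is marked. Let $F$ be the set of marked edges. Each edge lies on at most six of these tours, so we can take $\alpha=6$.

A path of length $p$ that meets $S$ is cut whenever $\theta<p/2$, since it extends at least $p/2$ to one side of a vertex of $S$. A path of length $p$ that avoids $S$ is cut with probability at least $\min\{1,p\}$.

Now consider the two paths from $u$ to $v\ne u$. If both meet $S$, then both are cut whenever $\theta<d(u,v)/2$. Suppose instead that one of them, $P$, avoids $S$. The other is the opposite circuit with the reversal of $P$ removed. So it meets $S$ and has length at least $2$, and it is always cut. In either case $(u,v)$ is separated with probability at least $\min\{1,d(u,v)/2\}\ge d(u,v)/4$. Thus we can take $\beta=1/4$.
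\end{proof}

\section{Application to Directed Sparsest Cut}\label{sec:alg}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
If $G$ is not strongly connected, return the empty cut. Otherwise compute $\ell$ by linear programming. Amir's algorithm \cite{Amir} finds a tree decomposition of width $O(k\log k)$ in time polynomial in $n$ alone. Test its bags to find a balanced separator $S$, and run the algorithm of Section \ref{sec:main}. A listed cut changes only when $t$ passes one of the distances $d(u,v)$, so there are $O(n^2)$ cuts to compare.

The proofs of Lemmas \ref{lem:small} and \ref{lem:large} use the inequality $c(F)\ge\phi D(F)$ only for listed cuts. They therefore hold with $\phi$ replaced by any non-negative number that satisfies this inequality on the list. It follows that some listed cut has sparsity at most $(8|S|+4)\lambda\le O(k\log k)\,\phi$.
\end{proof}

\end{document}
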